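\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Linear colorings of subcubic graphs\\ with short two-colored paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper coloring is linear if any two color classes induce a disjoint union of paths.
Liu and Yu showed that every connected subcubic graph other than $C_5$ and $K_{3,3}$ can be linearly colored from arbitrary lists of size four, with different colors on the neighbors of each vertex of degree two.
We prove that one can require, in addition, that every two-colored path has at most $18$ edges.
To our knowledge, no constant bound was known even when all lists are equal.
The Petersen graph shows that $18$ cannot be replaced by $3$.
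\end{abstract}

\section{Introduction}

A proper vertex coloring of a graph is {\em linear} if any two color classes induce a disjoint union of paths.
This notion is due to Yuster (1998, \cite{Y98}).
It is a common strengthening of the acyclic colorings of Gr\"unbaum (1973, \cite{G73}) and the frugal colorings of Hind, Molloy, and Reed (1997, \cite{HMR97}).

Given a list $L(v)$ for each vertex $v$, an {\em $L$-coloring} takes the color of each vertex from its list.
A linear coloring is {\em superlinear} if the two neighbors of each vertex of degree two have different colors.
Esperet, Montassier, and Raspaud \cite{EMR08} proved that subcubic graphs (graphs of maximum degree at most three) are linearly colorable from lists of size five.
They conjectured that size four is enough except for $K_{3,3}$, and Liu and Yu proved this in the following form.

\begin{theorem}[\cite{LY13}] \label{LY}
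If a subcubic graph has no component $K_{3,3}$ or $C_5$, then it has a superlinear $L$-coloring for every family $L$ of lists of size four.
\end{theorem}

The number of colors in Theorem \ref{LY} is best possible, but the theorem does not limit the lengths of the two-colored paths.
Colorings without long two-colored paths have been studied separately.
If paths with three edges are forbidden, one obtains star colorings, for which subcubic graphs need up to six colors \cite{CRW13,FRR04}.
Longer paths are treated in \cite{AS13,EP13,KO20} by probabilistic methods; these bounds are aimed at large maximum degree and exceed four for subcubic graphs.
For edge-colorings the corresponding question is settled.
The edges of a cubic graph can be colored with two colors so that each monochromatic component is a path of bounded length.
Jackson and Wormald \cite{JW96} obtained length $18$, and Thomassen \cite{T99} obtained the optimal length $5$.

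In this paper we show that the lengths in Theorem \ref{LY} can be bounded with no additional colors and no additional exceptions.

\begin{theorem} \label{main}
Let $G$ be a subcubic graph with no component $K_{3,3}$ or $C_5$, and let $L$ be a family of lists of size four.
Then $G$ has a superlinear $L$-coloring in which every two-colored path has at most $18$ edges.
\end{theorem}

We have not determined the best constant.
In Section \ref{sec:lower} we show that it is at least $4$.

Two ideas in our proof come from \cite{LY13}: coloring along a cycle while avoiding the color next to the preceding vertex, and comparing the two directions around a cycle when this is tight.
The reductions in \cite{LY13} may lengthen a path again and again.
To prevent this, we reserve in advance the amount by which each path may still grow, and we keep two possible colors at certain vertices.
Theorem \ref{LY} itself is used only for cycles and for graphs with few vertices of degree three.

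\section{Proof of Theorem \ref{main}}

All lists have size four, and $f$ denotes the coloring under construction.
A {\em chain} is a component, with at least one edge, of the subgraph induced by two color classes.

A {\em marked graph} is a subcubic graph of minimum degree at least two, with no component $K_{3,3}$ or $C_5$, in which some vertices of degree two are designated as {\em ports}.
A {\em good coloring} assigns to each vertex a color from its list, except that some ports, called {\em loose}, receive two colors from their lists.
At every other port, one of the two edges is declared {\em guarded}.
We require the following.
\begin{itemize}
\item[(G1)] The neighbors of a loose port have degree three and have the same color.
The neighbors of any other vertex of degree two have different colors.
\item[(G2)] However we choose one color for each loose port, the result is a linear coloring in which every chain has cost at most $18$.
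\end{itemize}
Here the {\em cost} of a chain is its number of edges plus a {\em charge} for each end that is a port.
The charge is $4$ if the last edge of the chain is guarded at that port, and $5$ otherwise.

\begin{theorem} \label{marked}
Every marked graph has a good coloring.
\end{theorem}

Theorem \ref{main} follows.
Indeed, discard isolated vertices, identify each vertex of degree one with a vertex of a new triangle, and apply Theorem \ref{marked} with no ports.

In the rest of this section, $G$ is a counterexample to Theorem \ref{marked} with as few vertices as possible.

\begin{lemma} \label{small}
$G$ is connected and is not a cycle.
If $G$ has no ports, then it has at least $18$ vertices of degree three.
\end{lemma}

\begin{proof}
Connectivity follows from minimality.
In the coloring given by Theorem \ref{LY}, all internal vertices of a chain have degree three.
So this coloring is good if $G$ is a cycle, or if $G$ has no ports and at most $17$ vertices of degree three.
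\end{proof}

All our reductions use one extension procedure, which we now describe.
Let $Q$ be a nonempty induced subgraph of $G$ in which every vertex has at most one neighbor outside $Q$.
If $v\in V(Q)$ has such a neighbor $u$, then $vu$ is the {\em leg} of $v$.
Let $G'$ be the largest subgraph of $G-Q$ with minimum degree at least two (possibly empty), and let $F=G-Q-V(G')$.
Then $F$ is a forest, and each of its components sends at most one edge to $G'$.

\medskip
\noindent{\bf Coloring $G'$.}
The ports of $G'$ are the ports of $G$ in $G'$, together with the vertices that have degree three in $G$ and two in $G'$.
By minimality, we can give a good coloring to each component of $G'$ other than a $5$-cycle.

Let $K$ be a component that is a $5$-cycle.
If its lists are not all equal, give it five different colors.
Otherwise let the lists be $\{1,2,3,4\}$, and wait until some vertex adjacent to $K$, say to $h\in V(K)$, is about to be colored.
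Give color $1$ to both neighbors of $h$ in $K$, and regard $h$ as a loose port with colors $2$ and $3$.
When the color of $h$ is fixed, give the two unused colors to the remaining vertices of $K$.
Guard edges arbitrarily.
In both cases every chain of $K$ has cost at most $12$.

\medskip
\noindent{\bf Coloring $F$.}
A component of the uncolored part of $F$ is {\em rooted} if an edge joins it to $G'$ or to a colored vertex.
There will never be two such edges.
So each vertex $t$ of a rooted component has a {\em parent} $p$, namely its neighbor in the direction of that edge, and we guard the edge $tp$ at $t$.
Every vertex of $Q$ that is a parent will also have a guarded edge.

Once $p$ is colored, we choose for $t$ a {\em palette} of two colors from $L(t)$, avoiding $f(p)$ and the color at the other end of the edge guarded at $p$.
If $p$ is loose, we first fix either of its colors, and the palette avoids this color and the common color of its neighbors in $G'$.
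The vertex $t$ will always be colored from its palette.
To {\em prepare} $t$ is to color its uncolored ancestors in $F$, from the top down.

\medskip
\noindent{\bf Coloring $Q$.}
The vertices of $Q$ are colored one at a time.
A vertex $v$ of degree two in $G$, or with a leg $vu$, has one of three types when its turn comes.
\begin{itemize}
\item $v$ is {\em open} if it has degree two, or if $u$ lies in an uncolored component of $F$ that is not rooted.
\item $v$ is {\em rigid} if $u$ already has a single color.
We fix a set $M(v)$ of three colors in $L(v)-\{f(u)\}$.
\item Otherwise $v$ is {\em soft}.
Then either $u$ is a loose port, whose two colors we call its palette, or $u$ lies in a rooted component and we prepare it.
The colored neighbors of $u$ now have a common color $\kappa$, and we fix a set $M(v)$ of three colors in $L(v)-\{\kappa\}$.
After $v$ is colored, $u$ receives a color of its palette other than $f(v)$.
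\end{itemize}
A leg $vu$ is {\em live} if $v$ is rigid and has the same color as a neighbor of $u$ that was colored before $v$.
A color of $M(v)$ is {\em safe} if it does not make the leg live.
Every rigid or soft vertex has a safe color.

When $Q$ is completely colored, so is $F$: an uncolored component would be a tree joined to the rest of $G$ by at most one edge, and $G$ has minimum degree at least two.

An {\em entry} is a live leg directed into $Q$, or an edge directed from a parent to its child.
An {\em inner path} is a maximal two-colored path consisting of edges of $Q$ and of legs that are not entries.
Its {\em weight} is its number of edges plus a charge for each end that is open or lies in $F$.
This charge is $4$ if the end is open and the last edge is guarded there, and $5$ otherwise.

\begin{lemma} \label{extend}
The procedure cannot produce a coloring with the following properties (for all choices at loose ports).
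\begin{itemize}
\item[\rm(E1)] Each vertex of $Q$ differs in color from its neighbors and does not have three neighbors of one color, and {\rm(G1)} holds at the vertices of $Q$.
\item[\rm(E2)] A chain that enters $Q$ along a live leg ends after at most four edges, counting the leg, at a vertex that is not a port of $G$.
\item[\rm(E3)] $Q$ has no two-colored cycle, and every inner path has weight at most $18$.
\end{itemize}
\end{lemma}

\begin{proof}
We show that such a coloring is good.
It is proper.
A port of $G'$ has two neighbors of different colors unless it was loose, in which case any third neighbor avoids the color of the other two.
A vertex $t$ of $F$ has a child or a soft neighbor, and this vertex differs in color from the parent of $t$.
Hence (G1) holds, and every chain is a path or a cycle.

The {\em tail} of an entry is the part of its chain from that entry onward.
We count its cost with a charge at its last vertex only.
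The tail of a live leg costs at most $4$, by (E2).
A chain that arrives at $t\in V(F)$ from the parent of $t$ either ends there with a guarded edge or continues along a live leg.
So the tail of every entry costs at most $5$, and a chain containing an entry is a path.

A leg that is not an entry can be continued at its outer end only by an entry.
So a chain without entries is a chain of $G'$ or an inner path, and by (E3) it is not a cycle.

Take any chain and remove the longest tail, if there is one, at each end.
If no edge remains, the cost is at most $10$.
Otherwise what remains has no entry, so it is a chain of $G'$ or an inner path.
Consider one of its ends $w$.
A tail starting at $w$ costs at most $5$.
If the last edge is guarded at $w$, then the choice of palettes prevents the chain from continuing to a child of $w$, so the tail costs at most $4$.
Thus the tail, or the charge at $w$ if $w$ is a port ending the whole chain, is covered by the charge already counted at $w$.
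The cost is therefore at most $18$.
\end{proof}

Usually $Q$ will be an induced cycle $v_1v_2\ldots v_nv_1$.
We then write $f_i=f(v_i)$ and $M_i=M(v_i)$, and we let $u_i$ be the outer end of the leg of $v_i$, with color $c_i$.
If $v_i$ is soft, $P_i$ is the palette of $u_i$; if $v_i$ is rigid, $P_i=\{c_i\}$.
If $v_i$ is open, we guard $v_{i-1}v_i$ at $v_i$, and we let $M_i$ be a set of three colors of $L(v_i)$, chosen to avoid $c_{i+1}$ if $v_{i+1}$ is rigid.

We call $v_i$ {\em straight} if $f_{i-1}=f_{i+1}$.
A rigid or soft vertex $v_i$ {\em turns back} if $c_i=f_{i-1}$, and it {\em turns forward} if $c_i=f_{i+1}$.
When $v_i$ is soft we choose $c_i\neq f_{i-1}$ if possible, so that $v_i$ turns back only if $P_i=\{f_{i-1},f_i\}$.

Given $f_{i-1}$ and $f_i$, the following {\em rule} chooses $f_{i+1}$.
\begin{itemize}
\item[(R1)] If possible, use a color of $M_{i+1}$ different from $f_{i-1}$, from $f_i$, and, unless $v_i$ is open, from $c_i$.
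\end{itemize}
If this is impossible, then $v_i$ is not open and $M_{i+1}=\{f_{i-1},f_i,c_i\}$.
We then choose $f_{i+1}\in\{f_{i-1},c_i\}$ as follows.
\begin{itemize}
\item[(R2)] If $v_i$ is soft, take $c_i$.
\item[(R3)] If $v_i$ is rigid and $v_{i+1}$ is soft, make $\{f_i,f_{i+1}\}\neq P_{i+1}$.
\item[(R4)] If $v_i,v_{i+1},v_{i+2}$ are all rigid, make $\{f_i,f_{i+1},c_{i+1}\}\neq M_{i+2}$.
\item[(R5)] In all other cases, take $f_{i-1}$.
\end{itemize}
In (R3) and (R4) at most one of the two candidates fails.
Coloring an open or rigid vertex colors nothing outside $Q$, so whether the following vertex is rigid is known when we need it.

\begin{lemma} \label{rule}
Suppose that $f_{i+1}$ is chosen by the rule, and that $f_i\in M_i$ if $v_i$ is open.
\begin{itemize}
\item[\rm(a)] $v_i$ does not have three neighbors of one color, and it is straight only if it is rigid.
\item[\rm(b)] If $v_{i+1}$ is rigid and turns back, then $v_i$ is not open, and the chain entering along the leg of $v_{i+1}$ ends at $v_i$.
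\item[\rm(c)] If $v_i$ is rigid and is straight or turns forward, then $v_{i+1}$ does not turn back.
If moreover $v_{i+1}$ and $v_{i+2}$ are rigid, then {\rm(R1)} is available for $f_{i+2}$.
\item[\rm(d)] If $v_i$ is rigid and turns forward, then {\rm(R3)} or {\rm(R4)} was used.
If the rule also chooses $f_{i+2}$, then the chain entering along the leg of $v_i$ ends at $v_{i+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
If (R1) is used, then $v_i$ is not straight and does not turn forward.
Otherwise $f_{i-1}\neq c_i$, which with (R2) gives (a).
Also $f_i\in M_{i+1}$ in that case, so a rigid $v_{i+1}$ does not turn back.
Together with the choice of $M_i$ for open $v_i$, this gives (b).
Together with (R3) and (R4), it gives (c).
In (d), the vertex $v_{i+1}$ does not turn back by (c), and it is not straight by (a) or (c).
\end{proof}

In particular, the rule never produces three consecutive straight vertices.

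\begin{lemma} \label{ports}
No cycle of $G$ contains a port or two adjacent vertices of degree two.
\end{lemma}

\begin{proof}
Otherwise take a shortest cycle $Q$ through such a port or pair; it is induced.
Since $G$ is not a cycle, we may label $Q$ so that $v_1$ has degree three, $v_n$ has degree two, and either $v_n$ is a port or $v_{n-1}$ has degree two.

If $v_1$ is soft, first give $u_1$ a color of its palette.
Call a color of $L(v_i)$ {\em fresh} if it appears neither on $u_i$ nor on a colored neighbor of $u_i$.
Then $v_1$ has a fresh color, and it has at least two unless it is rigid.
We start in one of two ways.

(i) Suppose that $v_1$ has a fresh color which, if $v_2$ is rigid, is not $c_2$.
Use it, and choose $f_2\in M_2-\{f_1,c_1\}$.
If $v_1$ is open, we guard $v_1v_2$ at $v_1$, and $u_1$ may still be uncolored; its palette will then avoid $f_2$.
(If this palette is needed before $v_2$ is colored, it avoids only $f_1$.)
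In either order we obtain $c_1\neq f_2$.

(ii) Otherwise $v_1$ and $v_2$ are rigid, and $z=c_2$ is fresh for $v_1$.
Choose $\sigma\in M_1-\{z\}$ and $f_2\in M_2-\{c_1,\sigma\}$, and put $f_1=\sigma$ provisionally.
If $n\geq4$, choose $f_3$ by (R1) if possible, and otherwise put $f_3=\sigma$.
Then $f_3\neq c_2$, and the proofs of Lemma \ref{rule}(a) and (b) still apply for $i=2$.

Color the remaining vertices up to $v_{n-1}$ by the rule.
Let $d=c_{n-1}$ if $v_{n-1}$ is rigid, and $d=f_{n-2}$ otherwise.
In (i), call $f_1$ {\em bad}.
In (ii), call $\sigma$ bad if $L(v_n)=\{\sigma,z,d,f_2\}$, and call $z$ bad if $L(v_n)=\{\sigma,z,d,c_1\}$.
At most one color is bad, since $f_2\neq c_1$.
If $v_{n-1}$ is open, then $d$ is known before $v_{n-1}$ is colored, and we choose $M_{n-1}$ to avoid the bad color.

We now color $v_n$ with $f_n\notin\{f_1,f_{n-1},d\}$.
In (ii) we also make the final choice of $f_1\in\{\sigma,z\}$, subject to
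\begin{equation} \label{pair}
(f_1,f_n)\neq(\sigma,c_1) \quad\mbox{and}\quad (f_1,f_n)\neq(z,f_2).
\end{equation}

If $f_{n-1}$ is not bad, this can be done with $f_1\neq f_{n-1}$.
This is clear in (i), and it follows from the definition of bad in (ii) when $f_{n-1}\in\{\sigma,z\}$.
In the remaining case take any $f_n\notin\{f_{n-1},d\}$.
It misses one of the disjoint sets $\{\sigma,c_1\}$ and $\{z,f_2\}$, and we choose $f_1$ accordingly.

If $f_{n-1}$ is bad, then $v_{n-1}$ is not open, so it has degree three and $v_n$ is a port.
Put $f_1=f_{n-1}$ and make $v_n$ loose, with two colors outside $\{f_{n-1},d\}$.
In (ii), both colors satisfy (\ref{pair}).

Condition (E1) follows from Lemma \ref{rule}(a) and the choices of $f_2$ and $f_n$.
We check (E2).
The leg of $v_1$ is live only in (ii) with $f_1=\sigma$, and then its chain ends at $v_1$ by (\ref{pair}).
A rigid $v_2$ turns back only in (ii) with $f_1=z$, and then its chain ends at $v_1$, again by (\ref{pair}).
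By the choice of $d$, the vertex $v_{n-1}$ is not straight if it is soft, and it does not turn forward if it is rigid.
So Lemma \ref{rule}(b) and (d) apply to all other live legs.

We turn to (E3).
Every straight vertex among $v_2,\ldots,v_{n-1}$ is rigid.
By Lemma \ref{rule}(c), no three consecutive ones are straight, except possibly $v_2,v_3,v_4$ in (ii).
Hence $Q$ can be two-colored only if $n=4$.
Assume for now that it is not two-colored, for either choice at $v_n$.

An inner path avoiding $v_n$ has at most four edges of $Q$ and two legs, so its weight is at most $16$.
An inner path containing $v_n$ consists of one or two parts starting at $v_n$.
It suffices to show that each part has weight at most $9$, not counting a charge at $v_n$.

The part starting with $v_nv_{n-1}$ passes through at most two straight vertices.
(Three would force $n=5$ and $f_1=f_3=f_5$.)
So it has at most three edges of $Q$ and one leg, and its weight is at most $4+5$.

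The part starting with $v_nv_1$ follows $Q$ to the first vertex $v_j$ that is not straight, and $j\leq5$.
If it ends at $v_j$, then the charge there is at most $4$ unless $j=1$, so the weight is at most $9$.
If it continues along a leg, then $v_j$ turns back, so $j\leq3$ by Lemma \ref{rule}(c), and the weight is at most $4+5$.
This contradicts Lemma \ref{extend}.

It remains to treat the case that $n=4$ and $Q$ is two-colored for some choice at $v_4$.
Then $v_2$ and $v_3$ are rigid.
Also $v_1$ is not open, since otherwise the next vertex with a leg to the same component of $F$ would be soft.
Keep all colors outside $Q$ and recolor $Q$ as follows.

Suppose that we can give $v_1$ and then $v_3$ fresh colors with $f_1\neq f_3$.
This is always possible if $v_1$ was soft, since it then has two fresh colors.
Choose $f_2\notin\{f_1,f_3,c_2\}$, and if $f_j=c_2$ for some $j\in\{1,3\}$, also require $f_2\neq c_j$.
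Choose $f_4\notin\{f_1,f_2,f_3\}$.
No vertex is straight, only the leg of $v_2$ can be live, and its chain ends within two edges.

Otherwise $v_1$ and $v_3$ are rigid and have a common fresh color $z$.
If $z\neq c_2$, put $f_1=f_3=z$, choose $f_2\notin\{z,c_2\}$, and make $v_4$ loose with two colors outside $\{z,f_2\}$.
Only the leg of $v_2$ can be live, and its chain ends at $v_2$.
If $z=c_2$, put $f_1=z$.
Among the three colors of $M_2$ we can choose $f_2$ with $|L(v_4)-\{z,c_3,f_2\}|\geq2$.
Then choose $f_3\notin\{z,c_3,f_2\}$ and $f_4\notin\{z,c_3,f_2,f_3\}$.
A chain entering at $v_2$ ends at $v_1$ or $u_1$, and one entering at $v_3$ ends at $v_3$ or $v_2$.

In each case (E1)--(E3) hold, a contradiction.
\end{proof}

Let $B$ be a $2$-edge-connected component of $G$ incident with at most one bridge.
Every vertex and edge of $B$ lies on a cycle, so by Lemma \ref{ports}, $B$ contains no port and no two adjacent vertices of degree two.
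In particular, if $G$ is bridgeless, then it has at least $18$ vertices of degree three by Lemma \ref{small}.

The {\em size} of a cycle is the number of its vertices that have degree three in $G$.
Let $k$ be the least size of a cycle in $B$, so $k\geq2$, and call the cycles of size $k$ in $B$ {\em minimal}.
A {\em link} is a path whose internal vertices, if any, have degree two in $G$.

We will use the following observation.
A component of $F$ meeting two or more legs is either the interior of a link between two vertices of $Q$, or contains a vertex of degree three with two links to $Q$.
(Take a vertex of degree three farthest from the edge to $G'$, or from any fixed vertex if there is no such edge.)

\begin{lemma} \label{structure}
Let $Q$ be a minimal cycle.
\begin{itemize}
\item[\rm(a)] No link edge-disjoint from $Q$ joins two vertices of $Q$. In particular, $Q$ is induced.
\item[\rm(b)] If a vertex of degree three outside $Q$ has two links to $Q$, then $k\leq4$.
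If $k\geq3$, both links lie on a minimal cycle, and if $k=4$, the vertex has no third link to $Q$.
\item[\rm(c)] Every component of $F$ has an edge to $G'$, and no component of $G'$ is a $5$-cycle.
\end{itemize}
\end{lemma}

\begin{proof}
A link as in (a) forms with $Q$ two cycles whose sizes sum to $k+2$.
So $k=2$, and $G$ is bridgeless with only two vertices of degree three, which is impossible.

In (b) we obtain two cycles whose sizes sum to $k+4$, so $k\leq4$.
If $k=3$, the sizes are $3$ and $4$.
If $k=4$, both sizes are $4$, and a third link would create a cycle of size $3$.

Suppose that a component $T$ of $F$ has no edge to $G'$.
By (a) it meets at least three legs, so $k\leq4$ by (b).
If it meets exactly three, it has a vertex with three links to $Q$, and so $k=3$.
Hence $T$ meets all $k$ legs, and $G$ is bridgeless with at most six vertices of degree three, which is impossible.

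Suppose that a component $K$ of $G'$ is a $5$-cycle.
By Lemma \ref{ports} it has size at least three, and its vertices of degree three are joined to $Q$ by disjoint paths.
So $K$ lies in $B$ and has size at least $k$.
Since $Q$ has only $k$ legs, $G$ consists of $Q$, $K$ and $k\leq5$ links.
Again $G$ is bridgeless and too small.
\end{proof}

\begin{lemma} \label{degree two}
No minimal cycle contains a vertex of degree two.
\end{lemma}

\begin{proof}
Let $Q$ be a minimal cycle in which $v_n$ has degree two.
Then $v_1$ and $v_{n-1}$ have degree three.
By Lemma \ref{structure}(c), only vertices of degree two are open.
We postpone the coloring of $v_1$.

If $v_2$ has degree three, put $m=2$.
Prepare $u_1$ now if it lies in $F$, so that $P_1$ is known and $c_1$ will belong to $P_1$ whenever $u_1$ is colored.
Choose $f_2\in M_2-P_1$.
If $v_2$ has degree two, put $m=3$ and choose any $f_3\in M_3$.

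If $m<n-1$, choose $f_{m+1}\in M_{m+1}-\{f_m,c_m\}$ and continue up to $v_{n-1}$ by the rule.
Then choose $f_1\in M_1-\{f_m,f_{n-1}\}$.
If $m=3$, choose $f_2\notin\{f_1,f_3,c_1\}$.
Finally choose $f_n\notin\{f_1,f_{n-1},c_{n-1}\}$.

None of $v_1,v_m,v_{n-1}$ turns forward, and no vertex of degree two is straight.
With Lemma \ref{rule}(a), this gives (E1).

A chain entering along a live leg of $v_1$, $v_m$ or $v_{m+1}$ and turning back stays on $Q$.
It ends at the latest at the first vertex of degree two, hence within four edges.
A chain entering at $v_{n-2}$ and turning forward ends at $v_{n-1}$ or $v_n$.
The other live legs are covered by Lemma \ref{rule}(b) and (d).
As $Q$ contains no port, (E2) holds.

A run of consecutive straight vertices can contain only $v_1$, $v_m$, $v_{n-1}$ and two vertices made straight by the rule.
So $Q$ is not two-colored, and inner paths have at most six edges of $Q$ and two legs.
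This gives (E3), contradicting Lemma \ref{extend}.
\end{proof}

Thus minimal cycles have length $k$, and $k\geq3$.

\begin{lemma} \label{theta}
No vertex of degree three outside a minimal cycle has two links to that cycle.
\end{lemma}

\begin{proof}
Otherwise, by Lemmas \ref{structure}(b) and \ref{degree two}, either $k=3$ and $B$ contains $K_4$ minus an edge, or $k=4$ and $B$ contains $K_{2,3}$.
All vertices of this subgraph have degree three in $G$.

In the first two cases below, $Q$ has exactly two vertices $t,t'$ with legs.
They are not joined by a link edge-disjoint from $Q$, since $G$ would then be bridgeless and too small.
So $Q$ is induced and neither of them is open.

Suppose that $k=3$, and let $Q$ be $K_4$ minus the edge $tt'$.
Color $t$, then $t'$, then the other two vertices, using four different colors.
A chain entering along a leg ends within two edges, and (E1)--(E3) hold.

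So $k=4$.
Suppose that $B$ contains a subgraph $Q$ isomorphic to $K_{3,3}$ minus an edge $tt'$, with sides $\{a_1,a_2,t\}$ and $\{b_1,b_2,t'\}$.
Give $t$ and then $t'$ safe colors.
If possible, give $a_1,a_2,b_1,b_2$ four different colors from the sets $L(a_i)-\{f(t')\}$ and $L(b_j)-\{f(t)\}$.
A two-colored cycle would then have to use the missing edge $tt'$.
By Hall's theorem, such a choice fails only if these four sets are the same set $S$ of size three.
In that case give $a_1$ and $a_2$ one color of $S$ that does not appear at the outer end of the leg of $t'$, and give $b_1,b_2$ the other two colors of $S$.
Then $b_1,b_2,t'$ have different colors, so again no cycle is two-colored.
In both cases (E1) holds, no leg is live, and inner paths have at most seven edges.
This contradicts Lemma \ref{extend}.

Finally let $Q=K_{2,3}$, with sides $\{a,a'\}$ and $\{t_1,t_2,t_3\}$.
As $k=4$, no link outside $Q$ joins two of the $t_i$.
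No vertex of degree three outside $Q$ has links to two of them either, since these links would be edges by Lemma \ref{degree two}, giving the previous case.
So each component of $F$ meets just one leg.
No component of $G'$ is a $5$-cycle, since as in Lemma \ref{structure}(c) it would need at least four legs.
We may therefore fix the sets $M(t_i)$ in advance.

If $Q$ can be given five different colors, then (E1)--(E3) hold.
Otherwise, by Hall's theorem, all $M(t_i)$ lie in $S=L(a)=L(a')$.
We may assume that the legs of $t_1$ and $t_2$ are not bridges.
Let $\gamma$ be a safe color for $t_1$.
If $\gamma\notin M(t_2)\cup M(t_3)$, then $M(t_2)=M(t_3)$, and we replace $\gamma$ by a safe color for $t_2$.
Either way, there are $i\in\{1,2\}$ and $j\neq i$ such that $\gamma$ is safe for $t_i$ and lies in $M(t_j)$.

Give $\gamma$ to $t_i$ and $t_j$, another color to the remaining vertex of that side, and the last two colors of $S$ to $a$ and $a'$.
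A chain entering at $t_j$ ends at the latest at the outer end of the leg of $t_i$.
This vertex lies in $B$, has degree two or belongs to $G'$, and is not a port of $G$.
Any other chain entering along a live leg ends within two edges.
So (E1)--(E3) hold, a contradiction.
\end{proof}

We can now complete the proof.

\begin{proof}[Proof of Theorem \ref{marked}]
Let $Q$ be a minimal cycle.
By Lemmas \ref{structure}--\ref{theta}, no vertex of $Q$ is open, and each component of $F$ meets just one leg.
Prepare all $u_i$ that lie in $F$.
The types of the $v_i$ and the sets $M_i$ and $P_i$ are now independent of the order of coloring.

\medskip
\noindent{\bf Case 1.} {\em All vertices of $Q$ are soft.}

Choose $\gamma\in M_n-P_{n-1}$, and choose $f_1\in M_1-\{\gamma\}$ with $\{f_1,\gamma\}\neq P_n$.
Choose $f_2\in M_2-\{f_1,c_1\}$, and $f_i\in M_i-\{f_{i-1},f_{i-2}\}$ for $3\leq i\leq n-1$.
If $f_{n-1}\neq\gamma$, put $f_n=\gamma$ and choose $c_n\in P_n-\{f_1,\gamma\}$.
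If $f_{n-1}=\gamma$, choose $f_n\in M_n-\{f_1,\gamma\}$ and then $c_{n-1}\in P_{n-1}-\{f_n\}$.

Now (E1) holds and no leg is live.
Only $v_{n-1},v_n,v_1$ can be straight, so (E3) holds as well.

\medskip
\noindent{\bf Case 2.} {\em For some labeling of $Q$, in either direction, $v_n$ is rigid and there are a color $p\in P_{n-1}$, a two-element set $A\subseteq M_n-\{p\}$, and a color $s\in M_1-(A\cup\{c_n\})$.}

Fix $\gamma\in A-P_{n-1}$.
Put $f_1=s$ and choose $f_2\in M_2-\{s,c_1\}$.
If $v_2$ is rigid and $c_2=s$, there are two choices, and we take $f_2\neq\gamma$.
Continue up to $v_{n-2}$ by the rule, except that for $v_{n-2}$ we use (R5) in place of (R3).

If $n\geq4$, color $v_{n-1}$ by (R1) if possible.
Otherwise put $f_{n-1}=f_{n-3}$, unless $v_{n-1}$ is soft and $f_{n-3}=p$, in which case put $f_{n-1}=c_{n-2}$.
If $v_{n-1}$ is soft, take $c_{n-1}=p$ unless $f_{n-1}=p$.
Thus one of $f_{n-1},c_{n-1}$ equals $p$, so we can choose $f_n\in A-\{f_{n-1},c_{n-1}\}$.
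We take $f_n\neq f_{n-2}$ if possible.

None of $v_{n-1},v_n,v_1$ turns forward, and (E1) holds.
We claim:
\begin{itemize}
\item[$(*)$] If $v_{n-1}$ is straight and $f_{n-1}\in\{s,c_n\}$, then $f_n=\gamma$ and $f_{n-1}$ was chosen by (R1).
\end{itemize}
Indeed, here $n\geq4$ and $f_{n-1}\notin A$.
Since we could not avoid $f_n=f_{n-2}$, we have $A=\{c_{n-1},f_n\}$, and so $f_n=\gamma$.
Also $c_{n-1}\neq p$, so $v_{n-1}$ is soft and $f_{n-1}=p$.
Only (R1) can give this color, which proves $(*)$.

By $(*)$, a chain that passes from $v_n$ through $v_{n-1}$ ends at $v_{n-2}$.
So a chain entering at $v_n$ or $v_1$ ends on $Q$ within four edges.
A chain entering at $v_2$ and turning back reaches $v_n$ only if $f_n=f_2\neq\gamma$, and then it ends at $v_n$ or $v_{n-1}$ by $(*)$.

A rigid $v_{n-2}$ turns forward only in the exceptional choice above.
Then $c_{n-1}=p\neq f_{n-2}$, and the chain ends at $v_{n-1}$ or $v_n$ by $(*)$.
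A rigid $v_{n-3}$ turns forward only under (R4), and then (R1) is used for $v_{n-1}$, so the chain ends at $v_{n-2}$.
The remaining live legs are handled as in Lemma \ref{rule}(b) and (d).
This proves (E2).

No three consecutive vertices among $v_2,\ldots,v_{n-3}$ are straight, and by $(*)$ the vertices $v_{n-2},v_{n-1},v_n$ are not all straight.
So $Q$ is not two-colored and has at most five consecutive straight vertices.
Inner paths therefore have at most eight edges, and (E3) holds.

\medskip
\noindent{\bf Case 3.} {\em Neither of the previous cases applies.}

For every labeling with $v_n$ rigid, we have $M_1=A\cup\{c_n\}$ for all choices of $p$ and $A$.
So there is only one possible $A$, which forces $v_{n-1}$ to be rigid and $c_{n-1}\in M_n$.
Hence all vertices are rigid, and there is a two-element set $A$ with $M_i=A\cup\{c_{i-1}\}$ for all $i$.
The other direction gives a set $A'$ with $M_i=A'\cup\{c_{i+1}\}$ for all $i$.

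If $A\neq A'$, then every $M_i$ equals $A\cup A'$, so $c_{i-1}\in M_{i-1}$, which is impossible.
Thus $A=A'$ and $c_{i-1}=c_{i+1}\neq c_i$ for all $i$, and $n$ is even.
Rename the colors so that $A=\{3,4\}$, $c_i=1$ for odd $i$, and $c_i=2$ for even $i$.

If $n\geq6$, split $Q$ into paths with three or five vertices.
Color each path $w,3,4$ or $w,3,4,3,4$, where $w$ is the color in $M_i-A$ for its first vertex $v_i$.
Each vertex colored $1$ or $2$ has three differently colored neighbors.
So chains entering along legs end within two edges, and inner paths have at most three edges.

Let $n=4$.
If some vertex has a safe color in $A$, we may assume that $3$ is safe for $v_1$, and we color $Q$ by $3,4,3,1$.
A chain entering at $v_3$ ends at $u_1$, and one entering at $v_2$ or $v_4$ ends at once.
Otherwise $2$ is safe for $v_1$ and $1$ is safe for $v_2$, and we color $Q$ by $2,1,3,4$.
Chains entering at $v_3$ or $v_4$ then end within two edges.

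\medskip
In every case (E1)--(E3) hold.
This contradicts Lemma \ref{extend} and proves the theorem.
\end{proof}

\section{A lower bound} \label{sec:lower}

The constant in Theorem \ref{main} cannot be smaller than $4$, even if all lists are equal.

\begin{proposition} \label{petersen}
Every linear coloring of the Petersen graph with four colors has a two-colored path with four edges.
\end{proposition}

\begin{proof}
Take the vertices to be the two-element subsets of $\{1,\ldots,5\}$, with disjoint sets adjacent.
A color class is an intersecting family.
It is not of the form $\{ab,bc,ac\}$, since these three vertices have a common neighbor.
So all members of a class share an element, which we call its center.
The centers meet every pair, so there are four different ones.
We may assume that color $i$ has center $i$ for $1\leq i\leq4$.
Then $i5$ has color $i$, and $ij$ has color $i$ or $j$ for $i,j\leq4$.

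Some two colors $i$ and $j$ together appear on at least four of the six pairs in $\{1,2,3,4\}$.
At most one of these pairs is $ij$.
The six vertices $ia$ and $ja$ with $a\notin\{i,j\}$ form a cycle.
Counting $i5$ and $j5$, at least five of its vertices have color $i$ or $j$, and they contain a path with four edges.
\end{proof}

The best constant in Theorem \ref{main} thus lies between $4$ and $18$.
We expect it to be $4$, but our method does not reach this value.
Most of the loss comes from the paths through loose ports in Lemma \ref{ports}, and from the length four allowed in (E2), which is needed only after that lemma.

\end{document}
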